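\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Existence and classification of SPR subspaces]{On the existence and classification of subspaces that perform stable phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We address two problems on stable phase retrieval (SPR) left open by the work of Freeman, Oikhberg, Pineau and Taylor. We first prove that every closed infinite-dimensional subspace of a complex order continuous Banach lattice contains an almost disjoint sequence or an infinite-dimensional SPR subspace. Among $\sigma$-Dedekind complete lattices, this dichotomy characterizes order continuity. We then show, over both fields, that a Banach space has an SPR copy in an order continuous rearrangement invariant space on $[0,1]$ exactly when it has a strongly embedded copy there. This gives explicit classifications in a large family of spaces, including the Lorentz spaces $L_{p,q}$ with $p\neq2$. The proofs adapt a two-point construction used by Garc\'ia-S\'anchez, de Hevia and Taylor in $C(K)$-spaces.
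\end{abstract}

\maketitle

\section{Introduction}

A detector often records the intensity of a wave and loses its phase. One then has to reconstruct a signal $f$ from $|Tf|$, where $T$ is a linear operator with values in a function space. At best, $f$ is determined up to a unimodular scalar, and a reconstruction is useful only if it tolerates errors in the data. Uniform stability has been achieved in several infinite-dimensional settings.
\begin{enumerate}
\item \textbf{(Random series).} The range of $T$ is spanned by suitable independent random variables \cite{CDFF,ADRT}.
\item \textbf{(Lacunary series).} The range of $T$ consists of Fourier series with sparse spectrum \cite{CPT}.
\item \textbf{(Quantum states).} The operator $T$ collects the outcome amplitudes of five suitable observables \cite{LOPT}.
\end{enumerate}
These results concern particular operators. Here we ask which spaces of signals admit stable recovery in a given function space.

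\subsection{From operators to subspaces}
When $T$ is an isomorphic embedding, stability depends only on its range. We therefore work with subspaces of a Banach lattice over $\F\in\{\R,\C\}$, following \cite{FOPT}.

\begin{defi}
A subspace $E$ of a Banach lattice $X$ does \emph{$C$-stable phase retrieval} ($C$-SPR) if
\[
\min_{|\lambda|=1}\|f-\lambda g\|\leq C\bigl\||f|-|g|\bigr\|\qquad(f,g\in E).
\]
It does SPR if this holds for some $C$. A Banach space \emph{SPR-embeds} into $X$ if it is isomorphic to an SPR subspace of $X$.
\end{defi}

A normalized sequence $(f_n)$ is \emph{almost disjoint} if $\|f_n-d_n\|\to0$ for some pairwise disjoint sequence $(d_n)$ in $X$. In an SPR subspace, $\||f|\wedge|g|\|$ is bounded below over all pairs of unit vectors (see \cite[Theorem 3.4]{FOPT} and \cite[Proposition 2.5]{CGH}). In particular, an SPR subspace contains no almost disjoint sequence.

\begin{question}\label{q}
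Let $X$ be a Banach lattice.
\begin{enumerate}[(a)]
\item Does every closed infinite-dimensional subspace of $X$ without almost disjoint sequences contain an infinite-dimensional SPR subspace?
\item Which Banach spaces SPR-embed into $X$?
\end{enumerate}
\end{question}

The study of both questions began in \cite{FOPT}. There, (a) is answered positively for \emph{real} order continuous lattices, and (b) is treated for the real spaces $L_p$ and $C[0,1]$. Garc\'ia-S\'anchez, de Hevia and Taylor \cite{GHT} extended the $C(K)$ theory to complex scalars. More recently, Abdalla, de Dios Pont, Ramos and Taylor \cite{ADRT} studied when a given independent sequence spans an SPR subspace of $L_2$. To our knowledge, (a) has remained open for complex order continuous lattices, and (b) for general rearrangement invariant spaces over either field.

\subsection{The main results and a plan of the proofs}

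\subsubsection{Statement of the results}
Our first theorem answers Question~\ref{q}(a) for every $\sigma$-Dedekind complete Banach lattice. This class includes all order continuous lattices and all Banach function spaces.

\begin{theorem}\label{thm:A}
For a real or complex $\sigma$-Dedekind complete Banach lattice $X$, the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is order continuous.
\item Every closed infinite-dimensional subspace of $X$ contains an almost disjoint sequence or an SPR subspace isomorphic to $\ell_p$ for some $1<p\leq2$.
\item Every closed infinite-dimensional subspace of $X$ contains an almost disjoint sequence or an infinite-dimensional SPR subspace.
\end{enumerate}
\end{theorem}

For part (b) we need some terminology. A \emph{function space} over a probability space $(\Omega,\mu)$ will mean a Banach lattice $X$ that is an ideal of $L_1(\mu)$, contains $L_\infty(\mu)$, and satisfies $\|f\|_1\leq\|f\|$. A subspace $E\subseteq X$ is \emph{strongly embedded} if, for some $0<\delta\leq1$,
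\begin{equation}\label{eq:se}
\mu\{|f|\geq\delta\|f\|\}\geq\delta\qquad(f\in E).
\end{equation}
In that case $\delta^2\|f\|\leq\|f\|_1\leq\|f\|$ on $E$. We write $f^*$ for the decreasing rearrangement of $|f|$. A function space $X$ over $[0,1]$ is \emph{rearrangement invariant} (r.i.) if $f\in X$ and $g^*\leq f^*$ imply $g\in X$ and $\|g\|\leq\|f\|$.

\begin{theorem}\label{thm:B}
Let $X$ be a real or complex r.i.\ space and let $E$ be a separable Banach space.
\begin{enumerate}[(i)]
\item If $X$ is order continuous, then $E$ SPR-embeds into $X$ if and only if $E$ is isomorphic to a strongly embedded subspace of $X$. Moreover, for every $\eps>0$, each strongly embedded subspace is $(1+\eps)$-isomorphic to an SPR subspace.
\item If $X$ is not order continuous, then $E$ SPR-embeds into $X$.
\end{enumerate}
\end{theorem}

The criterion in (i) can often be read off from a single interval. Put $w_s(t)=t^{-1/s}$ for $1<s<2$ and $w_2(t)=\sqrt{\log(e/t)}$, and let
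\[
I_X=\Bigl\{s\in(1,2]:\ \sup_n\|w_s\wedge n\|_X<\infty\Bigr\}.
\]
Since $w_r\leq Cw_s$ for $s<r$, the set $I_X$ is empty or is an interval containing $2$.

\begin{theorem}\label{thm:C}
Let $X$ be a real or complex order continuous r.i.\ space and let $E$ be an infinite-dimensional Banach space.
\begin{enumerate}[(i)]
\item $X$ contains an infinite-dimensional SPR subspace if and only if $2\in I_X$.
\item If $2\in I_X$ and $X\subseteq L_2$, then $E$ SPR-embeds into $X$ if and only if $E$ is isomorphic to $\ell_2$.
\item If $I_X=(p,2]$ with $1\leq p<2$, then $E$ SPR-embeds into $X$ if and only if $E$ embeds into $L_r[0,1]$ for some $r\in(p,2]$.
\item If $I_X=[p,2]$ with $1<p<2$, then the condition in (iii) is sufficient, and it is necessary that $E$ embed into $L_r[0,1]$ for all $1\leq r<p$.
\end{enumerate}
\end{theorem}

For example, let $X=L_{p,q}$ with $1<p<\infty$ and $1\leq q<\infty$. Part (iii) applies when $p<2$, and part (ii) applies when $p>2$ or $q\leq p=2$. The spaces $L_{p,\infty}$ fall under Theorem~\ref{thm:B}(ii). In borderline cases, such as $p=2<q<\infty$, Theorem~\ref{thm:B} is still an exact criterion, but we do not have a more explicit one. We do not answer Question~\ref{q}(b) for arbitrary Banach lattices.

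\subsubsection{Obstructions and the two-point construction}
Over $\C$, disjointness is not the only obstruction. If $u$ and $v$ are linearly independent real-valued functions, then $|u+iv|=|u-iv|$, however much $u$ and $v$ overlap. So the complex case of Theorem~\ref{thm:A} cannot be proved just by extracting a subsequence of a given sequence.

Our way around this comes from \cite[Lemma 2.6]{GHT}. That lemma shows that a contraction between $C(K)$-spaces is an SPR embedding if, for every pair of points $s,t$, it records the values $\frac12(f(s)+f(t))$ and $\frac12(f(s)+if(t))$. A finite-dimensional relative is the polarization method of \cite{ABFM}. Single points are invisible to an order continuous norm, so we take $s$ and $t$ to be independent random points.

In an r.i.\ space this can be done literally, by sending $f$ to $f(s)+\eps\zeta f(t)$ with $\zeta$ a random root of unity. In a general lattice we must stay inside the given subspace. There, two distant terms of a suitable sequence serve as conditionally independent copies of one function, and we use the blocks $f_{2n-1}+if_{2n}$. A third version of the construction, with decaying weights, shows that order continuity is necessary.

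We will use two classical theorems. The first is due to Kadec and Pe\l czy\'nski \cite{KP}; see also \cite[Proposition 1.c.8]{LT} and its proof, which involves only moduli and applies over both fields.

\begin{theorem}\label{thm:KP}
A closed subspace of an order continuous function space is strongly embedded or contains an almost disjoint sequence. A closed strongly embedded subspace of $L_1(\mu)$ is reflexive.
\end{theorem}

The second is Aldous' theorem, in the random measure form in which it is proved in \cite[Section 3]{Aldous}.

\begin{theorem}\label{thm:Aldous}
Let $H$ be an infinite-dimensional reflexive subspace of a separable real $L_1$-space over a probability measure. There are $p\in(1,2]$, a finite measurable function $\alpha\geq0$ that is not almost everywhere zero, and a sequence $(h_n)$ in $H$ equivalent to the unit vector basis of $\ell_p$, such that for every $t\in\R$,
\[
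e^{ith_n}\longrightarrow e^{-\alpha|t|^p}\quad\text{weak}^*\text{ in }L_\infty.
\]
\end{theorem}

To apply it to complex functions we use the real-linear map
\begin{equation}\label{eq:J}
Jf(\omega,\zeta)=\re(\zeta f(\omega)),\qquad(\omega,\zeta)\in\Omega\times\T,
\end{equation}
where the circle $\T$ carries its uniform probability. It satisfies $\|Jf\|_1=\frac2\pi\|f\|_1$ and $|Jf|\leq|f|$. For real scalars, $J$ denotes the identity.

\section{Existence of SPR subspaces in complex Banach lattices}

In this section we prove Theorem~\ref{thm:A}. We first construct SPR subspaces inside strongly embedded ones, and then give the example that shows the need for order continuity.

\subsection{SPR subspaces of strongly embedded subspaces}
Throughout this subsection, $X$ is a complex function space over $(\Omega,\mu)$, the space $L_1(\mu)$ is separable, and $E\subseteq X$ is a closed infinite-dimensional subspace satisfying \eqref{eq:se}.

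We begin by showing that a failure of SPR is witnessed by well-separated vectors. This is a variant of the reductions in \cite[Theorem 3.10]{FOPT} and \cite{CGH}.

\begin{lemma}\label{lem:pairs}
If a subspace $F\subseteq X$ fails SPR, then for every $\eta>0$ there are unit vectors $u,v\in F$ with
\[
\bigl\||u+v|-|u-v|\bigr\|\leq\eta\qquad\text{and}\qquad\|v\pm iu\|\geq1.
\]
\end{lemma}

\begin{proof}
After scaling and rotating, we have $f,g\in F$ with
\[
\|f-g\|=\min_{|\lambda|=1}\|f-\lambda g\|=2\qquad\text{and}\qquad\bigl\||f|-|g|\bigr\|\leq\eta.
\]
Then $\|f+g\|\geq2$, so $f=Ru+v$ and $g=Ru-v$ with $\|u\|=\|v\|=1$ and $R\geq1$. For $(x,y)\in\C^2\setminus\{0\}$,
\[
|Rx+y|-|Rx-y|=\frac{4\re(x\overline y)}{|x+y/R|+|x-y/R|}.
\]
The function $\tau\mapsto|x+\tau y|+|x-\tau y|$ is even and convex, so the denominator is nonincreasing in $R$. Hence $\bigl||u+v|-|u-v|\bigr|\leq\bigl||f|-|g|\bigr|$ pointwise.

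For $\lambda=(R\pm i)/(R\mp i)$ we have $f-\lambda g=(1+\lambda)(v\mp iu)$. This vector has norm at least $2$, and $|1+\lambda|\leq2$, so $\|v\mp iu\|\geq1$.
\end{proof}

Next we extract a sequence with a conditionally stable limit law on $\C$. That law may be concentrated on a line. Inequality \eqref{eq:nondeg} says that the degeneracy disappears when one adds an independent copy multiplied by $i$.

\begin{lemma}\label{lem:stable}
There are $p\in(1,2]$, a bounded sequence $(f_n)$ in $E$, and continuous functions $\psi_\omega:\C\to[0,\infty)$, depending measurably on $\omega$, such that $\psi_\omega(tz)=|t|^p\psi_\omega(z)$ for $t\in\R$ and
\begin{equation}\label{eq:weak}
e^{i\re(zf_n)}\longrightarrow e^{-\psi(z)}\quad\text{weak}^*\text{ in }L_\infty(\mu)\qquad(z\in\C).
\end{equation}
Moreover, there are $c>0$ and a set $\Omega_0$ of positive measure such that
\begin{equation}\label{eq:nondeg}
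\psi_\omega(z)+\psi_\omega(iz)\geq c|z|^p\qquad(\omega\in\Omega_0,\ z\in\C).
\end{equation}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:KP}, $J(E)$ is a reflexive subspace of the real space $L_1(\Omega\times\T)$. Theorem~\ref{thm:Aldous} gives $p$, $\alpha$ and $h_n=Jf_n$. The sequence $(f_n)$ is bounded in $L_1$, hence in $X$.

A sequence that is bounded in $L_1$ has a subsequence with a limit random measure, also called a Young measure (see, for instance, \cite{BR}). We may therefore assume that there is a measurable family of probability measures $\nu_\omega$ on $\C$ such that, for each $z\in\C$, the functions $e^{i\re(zf_n)}$ converge weak$^*$ to
\[
\widehat\nu_\omega(z)=\int_\C e^{i\re(zw)}\,d\nu_\omega(w).
\]
By Fubini's theorem and dominated convergence, $e^{ith_n}$ converges weak$^*$ to $\widehat\nu_\omega(t\zeta)$. Thus, for almost every $(\omega,\zeta)$,
\[
\widehat\nu_\omega(t\zeta)=e^{-\alpha(\omega,\zeta)|t|^p}
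\]
for all rational $t$, and so for all real $t$.

By continuity it follows that, for almost every $\omega$, we have $\widehat\nu_\omega\geq0$ and $\widehat\nu_\omega(tz)=\widehat\nu_\omega(z)^{|t|^p}$ for all $z\in\C$ and $t\neq0$. As $\widehat\nu_\omega$ is positive near $0$, it is positive everywhere. Set $\psi_\omega=-\log\widehat\nu_\omega$, and $\psi_\omega=0$ on the exceptional null set.

Suppose that $\psi_\omega(z)=\psi_\omega(iz)=0$ for some $z\neq0$. By homogeneity, $\re(zw)=\re(izw)=0$ for $\nu_\omega$-almost every $w$. Then $\nu_\omega=\delta_0$, and $\alpha(\omega,\cdot)=0$ almost everywhere. Since $\alpha\neq0$, the quantity $\min_{|z|=1}(\psi_\omega(z)+\psi_\omega(iz))$ is positive on a set of positive measure. This gives \eqref{eq:nondeg}.
\end{proof}

The following lemma is a form of the subsequence principle (compare \cite{Aldous,BR}). We include the proof because we need uniformity in the coefficients.

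\begin{lemma}\label{lem:sub}
After passing to a subsequence of $(f_n)$, the following holds for $A\in\{\Omega,\Omega_0\}$ and every $N\in\N$. If $z=(z_j)$ is finitely supported in $\{j>N\}$ and $\|z\|_p\leq N$, then
\[
\biggl|\int_A\exp\Bigl(i\re\sum_jz_jf_j\Bigr)d\mu-\int_A\exp\Bigl(-\sum_j\psi(z_j)\Bigr)d\mu\biggr|\leq2^{-N}.
\]
\end{lemma}

\begin{proof}
Suppose that the first $j-1$ terms have been chosen and relabelled $f_1,\dots,f_{j-1}$. Let $\mathcal K_j$ be the set of functions
\[
\mathbf 1_A\exp\Bigl(i\re\sum_{k<j}z_kf_k\Bigr)\exp\Bigl(-\int_\T\psi(\zeta)\,dm(\zeta)\Bigr),
\]
where $A\in\{\Omega,\Omega_0\}$, $|z_k|\leq j$, and $m$ is a positive measure on $\T$ of mass at most $j^p$. These measures form a compact metrizable set in the weak$^*$ topology. By dominated convergence, $\mathcal K_j$ is compact in $L_1(\mu)$. Its elements have modulus at most $1$.

For fixed $z$, the convergence \eqref{eq:weak} is uniform against $\mathcal K_j$. Also, the maps $z\mapsto e^{i\re(zf_n)}-e^{-\psi(z)}$ are equicontinuous into $L_1(\mu)$, because $(f_n)$ is bounded in $L_1$. We can therefore choose the next term $f_j$ so that
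\begin{equation}\label{eq:step}
\biggl|\int h\,\bigl(e^{i\re(zf_j)}-e^{-\psi(z)}\bigr)d\mu\biggr|\leq2^{-j}\qquad(h\in\mathcal K_j,\ |z|\leq j).
\end{equation}

Now take $(z_j)$ as in the statement. The difference of the two integrands telescopes as
\[
\sum_{j>N}\exp\Bigl(i\re\sum_{k<j}z_kf_k\Bigr)\bigl(e^{i\re(z_jf_j)}-e^{-\psi(z_j)}\bigr)\exp\Bigl(-\sum_{k>j}\psi(z_k)\Bigr).
\]
By homogeneity, $\sum_{k>j}\psi(z_k)=\int_\T\psi\,dm$ for $m=\sum_{k>j,\,z_k\neq0}|z_k|^p\delta_{z_k/|z_k|}$, which has mass at most $N^p$. Hence \eqref{eq:step} applies to each term, and the total error is at most $\sum_{j>N}2^{-j}$.
\end{proof}

\begin{prop}\label{prop:blocks}
Let $(f_n)$ be as in Lemma~\ref{lem:sub} and put $g_n=f_{2n-1}+if_{2n}$. For large $N$, the sequence $(g_n)_{n>N}$ is equivalent to the unit vector basis of $\ell_p$, and its closed span does SPR.
\end{prop}

\begin{proof}
For finitely supported $a=(a_n)$ write $Sa=\sum_na_ng_n$. Put $\Psi(z)=\psi(z)+\psi(iz)$. Then $\Psi_\omega(z)\leq\beta(\omega)|z|^p$ for a finite measurable function $\beta$. If $a$ is supported in $\{n>N\}$ and $\|a\|_p\leq N$, then Lemma~\ref{lem:sub}, applied with $2N$, gives
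\begin{equation}\label{eq:char}
\biggl|\int_Ae^{i\re Sa}\,d\mu-\int_A\exp\Bigl(-\sum_n\Psi(a_n)\Bigr)d\mu\biggr|\leq4^{-N}\qquad(A\in\{\Omega,\Omega_0\}).
\end{equation}

\medskip\noindent\textbf{Step 1: the norm.}
Choose $0<r\leq1$ with $\int(1-e^{-\beta r^p})\,d\mu\leq\delta/10$, and $t_0\geq1$ with $e^{-ct_0^p}\leq1/4$. Then choose $N_0\geq t_0$ with $4^{-N_0}\leq\min\{\delta/10,\mu(\Omega_0)/4\}$. Let $a$ be supported in $\{n>N_0\}$ with $\|a\|_p=1$.

By \eqref{eq:char}, the characteristic function $\phi$ of $\re Sa$ satisfies $1-\re\phi(t)\leq\delta/5$ for $|t|\leq r$. The standard truncation inequality gives
\[
\mu\{|\re Sa|\geq2/r\}\leq\frac1r\int_{-r}^r(1-\re\phi(t))\,dt\leq\frac{2\delta}5.
\]
The same holds for $ia$, so $\mu\{|Sa|\geq4/r\}<\delta$. By \eqref{eq:se}, $\|Sa\|\leq4/(r\delta)$.

On the other hand, \eqref{eq:nondeg} and \eqref{eq:char} give $|\int_{\Omega_0}e^{it_0\re Sa}\,d\mu|\leq\mu(\Omega_0)/2$. Therefore
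\[
\frac{\mu(\Omega_0)}2\leq\int_{\Omega_0}|1-e^{it_0\re Sa}|\,d\mu\leq t_0\|Sa\|.
\]
So $\|Sa\|$ and $\|a\|_p$ are equivalent for $a$ supported in $\{n>N_0\}$.

\medskip\noindent\textbf{Step 2: stability.}
SPR passes to subspaces and closures. We may thus suppose, for a contradiction, that $\spn\{g_n:n>N\}$ fails SPR for every $N\geq N_0$. Lemma~\ref{lem:pairs} gives unit vectors $u_N=Sa^N$ and $v_N=Sb^N$ in this span with
\begin{equation}\label{eq:bad}
\bigl\||u_N+v_N|-|u_N-v_N|\bigr\|\leq1/N,\qquad\|v_N\pm iu_N\|\geq1.
\end{equation}

We claim that $\liminf_N\dist(v_N,\C u_N)>0$. Otherwise, along a subsequence, $v_N-\lambda u_N\to0$ for some $|\lambda|=1$. The first part of \eqref{eq:bad} then forces $|1+\lambda|=|1-\lambda|$, so $\lambda=\pm i$. This contradicts the second part.

The norm $\|su_N+tv_N\|$ is at least $|t|\dist(v_N,\C u_N)$, and also at least $|s|-|t|$. By the claim and Step~1, there is $\kappa>0$ such that, for all large $N$,
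\begin{equation}\label{eq:indep}
\kappa(|s|+|t|)\leq\|sa^N+tb^N\|_p\leq\kappa^{-1}(|s|+|t|)\qquad(s,t\in\C).
\end{equation}

Let $\tau_N$ be the image of $\mu|_{\Omega_0}$ under $(u_N,v_N):\Omega\to\C^2$. These measures are tight, since $u_N$ and $v_N$ are bounded in $L_1$. A subsequence converges weakly to a measure $\tau$ of mass $\mu(\Omega_0)>0$. For fixed $s,t\in\C$, the upper bound in \eqref{eq:indep} allows us to apply \eqref{eq:char} to $sa^N+tb^N$ once $N$ is large. Using \eqref{eq:nondeg} and the lower bound in \eqref{eq:indep}, we obtain
\[
\biggl|\int_{\C^2}e^{i\re(sx+ty)}\,d\tau(x,y)\biggr|\leq\exp\bigl(-c\kappa^p(|s|+|t|)^p\bigr).
\]
The Fourier transform of $\tau$ is thus integrable, so $\tau$ has a density with respect to Lebesgue measure on $\C^2$.

However, \eqref{eq:bad} implies
\[
\int_{\C^2}\min\bigl\{1,\bigl||x+y|-|x-y|\bigr|\bigr\}\,d\tau=0.
\]
Hence $\tau$ is concentrated on the Lebesgue null set $\{\re(x\overline y)=0\}$. This is a contradiction.
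\end{proof}

\begin{rem}\label{rem:real}
The argument also recovers the real result of \cite{FOPT}. Take $(f_n)$ directly from Theorem~\ref{thm:Aldous}, and use $g_n=f_n$ and $\Psi(t)=\psi(t)=\alpha|t|^p$. The condition involving $i$ in Lemma~\ref{lem:pairs} is dropped. It is not needed, since $|1+\lambda|\neq|1-\lambda|$ for $\lambda=\pm1$.
\end{rem}

\subsection{The role of order continuity}
We now let the weight of the second point decay. Enough overlap survives to exclude almost disjoint sequences, but it is not uniform. For related distinctions between almost disjoint sequences and finite almost disjoint families, see \cite{Bil}.

\begin{prop}\label{prop:example}
Suppose that a real or complex Banach lattice $X$ has a closed sublattice that is lattice isomorphic to $\ell_\infty$. Then $X$ contains a copy of $c_0$ with no almost disjoint sequence and no infinite-dimensional SPR subspace.
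\end{prop}

\begin{proof}
Identify the sublattice, up to an equivalent norm, with $\ell_\infty(D)$, where $D=\{(s,t)\in\N^2:s\leq t\}$. Define $T:c_0\to\ell_\infty(D)$ by
\[
Tf(s,t)=f(s)+\frac{f(t)}s.
\]
Then $\|f\|_\infty\leq\|Tf\|_\infty\leq2\|f\|_\infty$.

Let $F\subseteq c_0$ be an infinite-dimensional subspace and let $N\in\N$. Choose a unit vector $f\in F$ that vanishes on $[1,N]$, and $M>N$ such that $|f|\leq1/N$ beyond $M$. Choose a unit vector $g\in F$ that vanishes on $[1,M]$. At a point $(s,t)$ there are three cases:
\begin{itemize}
\item If $s\leq N$, then $|Tf|\wedge|Tg|\leq|f(t)|\wedge|g(t)|\leq1/N$.
\item If $N<s\leq M$, then $|Tg|\leq1/N$.
\item If $s>M$, then $|Tf|\leq2/N$.
\end{itemize}
Thus $\||Tf|\wedge|Tg|\|_\infty\leq2/N$. As $N$ is arbitrary, $T(F)$ fails SPR.

Now suppose that $x_n=Tf_n$ is an almost disjoint sequence in $X$. Let $(d_n)$ be the corresponding disjoint sequence and put $r_n=|x_n-d_n|$. Let $e$ be a coordinate vector of $\ell_\infty(D)$. If $\beta e\leq|x_m|$ and $\gamma e\leq|x_n|$, with $m\neq n$ and $\beta,\gamma>0$, then
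\[
e\leq\frac{|d_m|+r_m}\beta\wedge\frac{|d_n|+r_n}\gamma\leq\frac{r_m}\beta+\frac{r_n}\gamma.
\]
Writing $c>0$ for the infimum of the norms of the coordinate vectors, we get
\begin{equation}\label{eq:atom}
c\leq\|r_m\|/\beta+\|r_n\|/\gamma.
\end{equation}
Applied at the coordinate $(s,s)$, this shows that $f_n(s)\to0$ for each $s$.

Let $\kappa=\inf_n\|f_n\|_\infty>0$. Fix $m$ with $\|r_m\|\leq c\kappa/4$, and $s$ with $|f_m(s)|\geq\kappa$. Choose $t_n$ with $|f_n(t_n)|\geq\kappa$; necessarily $t_n\to\infty$. For large $n$,
\[
|x_m(s,t_n)|\geq\frac\kappa2\qquad\text{and}\qquad|x_n(s,t_n)|\geq\frac\kappa{2s}.
\]
Then \eqref{eq:atom} gives $c\leq c/2+2s\|r_n\|/\kappa$, which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
$(i)\Rightarrow(ii)$. Let $E$ be a closed infinite-dimensional subspace without almost disjoint sequences. We may assume that $E$ is separable, and replace $X$ by a separable closed sublattice containing $E$. This lattice is order continuous and has a weak unit. By \cite[Theorem 1.b.14]{LT}, it is a function space that is dense in some $L_1(\mu)$, so $L_1(\mu)$ is separable. By Theorem~\ref{thm:KP}, $E$ is strongly embedded. Proposition~\ref{prop:blocks} and Remark~\ref{rem:real} now apply.

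$(ii)\Rightarrow(iii)$ is immediate.

$(iii)\Rightarrow(i)$. A $\sigma$-Dedekind complete Banach lattice that is not order continuous contains a lattice copy of $\ell_\infty$ \cite[Proposition 1.a.7 and its proof]{LT}. By Proposition~\ref{prop:example}, it fails (iii).
\end{proof}

\section{SPR embeddings into rearrangement invariant spaces}

The preceding section finds an SPR subspace inside a given strongly embedded subspace. In an r.i.\ space we can form independent copies of functions, and this lets us keep the whole subspace up to isomorphism. Throughout this section the scalars are real or complex, and $\mu$ is Lebesgue measure on $[0,1]$.

\subsection{The two-point embedding}
Let $\Gamma=\{\pm1\}$ if $\F=\R$ and $\Gamma=\{\pm1,\pm i\}$ if $\F=\C$, with the uniform probability. The probability space $[0,1]^2\times\Gamma$ is isomorphic to $[0,1]$. We may therefore regard an r.i.\ space $X$, lattice isometrically, as a space of functions on $[0,1]^2\times\Gamma$.

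\begin{lemma}\label{lem:two}
Let $E$ be a subspace of an r.i.\ space $X$ satisfying \eqref{eq:se}, and let $0<\eps\leq1/2$. The operator
\[
Tf(s,t,\zeta)=f(s)+\eps\zeta f(t)
\]
satisfies $(1-\eps)\|f\|\leq\|Tf\|\leq(1+\eps)\|f\|$, and $T(E)$ does $145\,\eps^{-1}\delta^{-5}$-SPR.
\end{lemma}

\begin{proof}
The two summands have norms $\|f\|$ and $\eps\|f\|$, which gives the first assertion.

Let $f,g\in E$, not both zero. We may assume that $\|Tg\|\leq\|Tf\|$ and $\|f\|=1$, so that $\|g\|\leq3$. Put
\[
\Delta=\bigl\||Tf|-|Tg|\bigr\|\qquad\text{and}\qquad\rho=\dist(f,\F g).
\]
Choose $a\geq0$ and $|\lambda|=1$ with $\|f-a\lambda g\|=\rho$. Then $\|Tf-a\lambda Tg\|\leq3\rho/2$, and
\begin{equation}\label{eq:rho}
\|Tf-\lambda Tg\|\leq\frac{3\rho}2+\bigl|\|aTg\|-\|Tg\|\bigr|\leq3\rho+\|Tf\|-\|Tg\|\leq3\rho+\Delta.
\end{equation}
It remains to bound $\rho$ in terms of $\Delta$.

Set $K(s,t)=f(s)\overline{f(t)}-g(s)\overline{g(t)}$. The function $|Tf|^2-|Tg|^2$ equals $2\eps\re(\overline\zeta K(s,t))$ plus a term independent of $\zeta$. Multiplying it by $\zeta$ and averaging over $\Gamma$ gives $\eps K$ in the complex case and $2\eps K$ in the real case. In both cases,
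\[
\eps|K(s,t)|\leq\mathbb E_\zeta\bigl||Tf|^2-|Tg|^2\bigr|.
\]
Let $B=\{|f|+|g|\leq8/\delta\}$. By Markov's inequality, $\mu(B)\geq1-\delta/2$. On $B\times B\times\Gamma$ we have $|Tf|+|Tg|\leq12/\delta$. Since the norm of $X$ dominates that of $L_1$,
\begin{equation}\label{eq:upper}
\eps\iint_{B\times B}|K|\leq\frac{12}\delta\,\Delta.
\end{equation}

By \eqref{eq:se}, the points $t\in B$ with $|f(t)|\geq\delta$ form a set of measure at least $\delta/2$. For each such $t$, the function
\[
K(\cdot,t)=\overline{f(t)}\,f-\overline{g(t)}\,g
\]
belongs to $E$ and has norm at least $\delta\rho$. Applying \eqref{eq:se} again, we find that $|K(s,t)|\geq\delta^2\rho$ for all $s$ in a subset of $B$ of measure at least $\delta/2$. Hence
\[
\iint_{B\times B}|K|\geq\frac{\delta^4\rho}4.
\]
With \eqref{eq:upper}, this gives $\rho\leq48\,\eps^{-1}\delta^{-5}\Delta$. Now \eqref{eq:rho} completes the proof.
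\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) A closed SPR subspace has no almost disjoint sequence, so it is strongly embedded by Theorem~\ref{thm:KP}. The converse and the almost isometric statement follow from Lemma~\ref{lem:two}.

(ii) The space $X$ is Dedekind complete and not order continuous, so it contains a lattice copy of $\ell_\infty$. The space $\ell_\infty$ SPR-embeds into itself, by \cite[Lemma 4.4]{FOPT} for real scalars and \cite[Lemma 2.2]{GHT} for complex scalars. Every separable Banach space embeds into $\ell_\infty$, and lattice isomorphisms preserve SPR.
\end{proof}

\begin{rem}
One cannot take $\eps=0$ in Theorem~\ref{thm:B}(i). The space $\ell_1^2$ is isometric to a strongly embedded subspace of $L_1$. However, $\|f\pm g\|_1=\|f\|_1+\|g\|_1$ forces $f$ and $g$ to be disjoint, so no isometric copy does SPR.
\end{rem}

\subsection{An explicit form of the classification}
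To deduce Theorem~\ref{thm:C}, we relate $I_X$ to the copies of $\ell_s$ in strongly embedded subspaces. The role of $w_2$ in this context goes back to \cite{RS}; see also \cite{HNS}.

\begin{lemma}\label{lem:index}
Let $E$ be a strongly embedded subspace of an r.i.\ space $X$. Every infinite-dimensional real-linear subspace $E_0\subseteq E$ that is closed in $X$ contains a copy of real $\ell_s$ for some $s\in I_X$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:Aldous} to $J(E_0)$, with $J$ as in \eqref{eq:J}. We obtain $s\in(1,2]$ and a sequence $(f_n)$ in $E_0$ equivalent to the unit vector basis of real $\ell_s$. Moreover, $Jf_n$ converges in law to $\xi=\alpha^{1/s}\theta$, where $\theta$ is independent of $\alpha$ and has characteristic function $e^{-|t|^s}$. We must show that $s\in I_X$.

Near $0$, the function $\theta^*$ is equivalent to $w_s$. Since $\alpha$ is bounded below on a set of positive measure, there are $c,u_0>0$ with
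\[
\xi^*(2u)\geq c\,w_s(u)>1\qquad(0<u<u_0).
\]
Fix $M\in\N$. Since $|Jf_n|\leq|f_n|$, convergence in law gives, for large $n$,
\[
\mu\{|f_n|>2^k\}\geq\tfrac12\,\mathbb P\{|\xi|>2^k\}\qquad(k=0,\dots,M).
\]
Given $u<u_0$, let $k\leq M$ be the largest integer with $2^k<\xi^*(2u)$. Then $\mu\{|f_n|>2^k\}>u$, and so
\[
f_n^*(u)\geq2^k\geq\tfrac12\min\{c\,w_s(u),2^M\}.
\]
The sequence $(f_n)$ is bounded in $X$, the function $w_s$ is bounded on $[u_0,1]$, and $M$ is arbitrary. Hence $s\in I_X$.
\end{proof}

We also need three known facts. For an infinite-dimensional closed subspace $E$ of $L_1$, let $p(E)$ be the supremum of the Rademacher types of $E$.
\begin{enumerate}
\item[(F1)] If $E$ is real, then it contains a copy of $\ell_{p(E)}$ \cite{GL}.
\item[(F2)] $E$ embeds into $L_r$ whenever $1\leq r<p(E)$; see \cite{Ros} and \cite[Chapter 7]{AK}. The embedding is multiplication by a positive function, so this also holds for complex $E$.
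\item[(F3)] For $1<r\leq2$ there is a linear map $V$ from real $L_r[0,1]$ to measurable functions on $[0,1]$ such that $Vf$ is distributed as $\|f\|_r\theta_r$. Here $\theta_r$ is symmetric $r$-stable, and $\mu\{|\theta_r|>t\}=O(t^{-r})$ \cite[Section 2.f]{LT}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:B}, it suffices to prove each statement with strongly embedded subspaces in place of SPR subspaces.

(i) If $X$ has an infinite-dimensional strongly embedded subspace, then $I_X\neq\varnothing$ by Lemma~\ref{lem:index}, so $2\in I_X$. Conversely, suppose that $2\in I_X$, and let $f=\sum_ka_kr_k$ be a finite Rademacher sum. Then $f$ is bounded, and the subgaussian tail estimate gives $f^*\leq C\|a\|_2w_2$. Hence $\|f\|\leq C'\|a\|_2$. The Paley--Zygmund inequality now gives \eqref{eq:se} on the span of the Rademacher functions. Its closure is a strongly embedded copy of $\ell_2$.

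(ii) The inclusion $X\subseteq L_2$ is bounded, and \eqref{eq:se} gives $\|f\|_2\geq\delta^{3/2}\|f\|$. So every closed infinite-dimensional strongly embedded subspace is isomorphic to $\ell_2$. The converse was shown in (i).

(iii) and (iv). We first prove sufficiency. Let $p<r\leq2$ and pick $s\in I_X$ with $s<r$. By the definition of $I_X$, we have $\|\mathbf 1_{[0,u]}\|\leq Cu^{1/s}$ for $0<u\leq1$. Therefore
\[
\sum_{k\geq0}2^{k+1}\bigl\|\mathbf 1_{\{|\theta_r|>2^k\}}\bigr\|\leq C'\sum_{k\geq0}2^{k(1-r/s)}<\infty,
\]
and $\theta_r\in X$. By (F3), the map $V$, or its complexification, is an isomorphism of $L_r[0,1]$ onto a strongly embedded subspace of $X$.

For necessity, let $E$ be a closed infinite-dimensional strongly embedded subspace of $X$. Applying (F1) to $J(E)$, we find a real-linear subspace $E_0\subseteq E$ isomorphic to $\ell_{p(E)}$. By Lemma~\ref{lem:index}, $E_0$ contains $\ell_s$ for some $s\in I_X$. This forces $s=p(E)$, so $p(E)\in I_X$. Thus $p(E)>p$ in case (iii) and $p(E)\geq p$ in case (iv). Both conclusions now follow from (F2).
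\end{proof}

\end{document}
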